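\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tint}{{\textstyle\int}}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title{Chromatic redshift for equivariant factorization homology of Eilenberg--MacLane spectra}
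\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the chromatic height of the homotopy fixed points of the factorization homology of $H\F$ and $H\Z$ over an arbitrary compact Lie group $G$. At every prime $p$, the heights are $\operatorname{rank}G-1$ and $\operatorname{rank}G$. This confirms Rognes's higher redshift prediction for these coefficients, and we also confirm it for their iterated algebraic K-theory. For a compact $G$-manifold, the same heights are attained exactly when no element of order $p$ in the identity component of $G$ fixes a point. The main ingredient is a comparison theorem, which trades a free circle action on an odd-dimensional sphere for a change of coefficients from $H\F$ to $H\Z$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the chromatic height of equivariant factorization homology. When $B$ is a commutative ring spectrum, the factorization homology $\int_MB$ is the Loday construction, and an action of a group $G$ on $M$ induces one on $\int_MB$. The circle acting on itself gives $\THH(B)$, whose homotopy fixed points receive the trace map from algebraic K-theory. Horev--Klang--Zou \cite{HKZ} take this link with K-theory as a motivation for studying other $G$-manifolds. For finite $G$, they compute the equivariant factorization homology of representation spheres with coefficients in Thom spectra, including Eilenberg--MacLane spectra. We ask how much of the behavior of K-theory is visible in such invariants when $G$ is any compact Lie group.

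\medskip
Algebraic K-theory raises the chromatic height of a commutative ring spectrum by one \cite{BSY,CMNN,LMMT}. Rognes \cite[sec.~10]{Rognes} proposed a higher form of this redshift phenomenon: passing from $B$ to $(\int_GB)^{hG}$, or to $(\int_GB)^{tG}$, should raise the height by the rank of $G$. He reports tests of this for $B=H\F$, with $G$ a torus of small rank, $SO(3)$ or $S^3$. For tori, the same expectation underlies the higher topological cyclic homology of Carlsson--Douglas--Dundas \cite{CDD}. Veen \cite{Veen} showed that the torus of rank $k$ detects $v_{k-1}$ when $B=H\F$, $p\geq5$ and $k\leq p$, and Fang \cite{Fang} gave further detection results. Zha \cite{Zha1,Zha2} has recently determined the height for tori.

Nonabelian groups pose a different problem. For a torus, the class $v_i$ is detected by $\sum_jt_j\mu_j^{p^i}$, where the $t_j$ are Euler classes and the $\mu_j$ are the B\"okstedt classes of the coordinate circles. Redshift then comes from the algebraic independence of the $\mu_j$. In a simply connected group all of these classes vanish. Indeed, $\pi_*\int_{S^3}H\F$ is a divided power algebra \cite{Veen,BLPRZ}, so all of its elements of positive degree are nilpotent. We show that the prediction holds nevertheless. Heights, denoted by $\hgt$, are taken at a fixed prime $p$ and after $p$-completion.

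\paragraph{Theorem 1.} Let $p$ be any prime and let $G$ be a compact Lie group of rank $k$. Then
\[
\hgt\Big(\int_GH\F\Big)^{hG}=k-1
\qquad\text{and}\qquad
\hgt\Big(\int_GH\Z\Big)^{hG}=k .
\]
If $k\geq1$, the $G$-Tate constructions have the same heights.

\medskip
For example, $(\int_{SU(n+1)}H\Z)^{hSU(n+1)}$ has height $n$. Theorem 1 is the case $M=G$ of a result about $G$-manifolds. Let $T\subset G$ be a maximal torus. Let $a(M)$ be the largest rank of an elementary abelian $p$-subgroup of $T$ that fixes a point of $M$. Let $f(M)$ be the largest rank of a subtorus of $T$ in which no element of order $p$ fixes a point of $M$.

\paragraph{Theorem 2.} Let $M$ be a nonempty compact smooth $G$-manifold, with $G$ of rank $k$. Then
\[
f(M)-1\ \leq\ \hgt\Big(\int_MH\F\Big)^{hG}\ \leq\ k-a(M)-1 .
\]
Moreover, the following are equivalent:
\begin{enumerate}
\item[(1)] No element of order $p$ in the identity component of $G$ fixes a point of $M$.
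\item[(2)] $(\int_MH\F)^{hG}$ has height $k-1$.
\item[(3)] $(\int_MH\Z)^{hG}$ has height $k$.
\end{enumerate}

We also obtain coefficients of every height for which the prediction holds. Write $K^{(j)}$ for $j$-fold iterated algebraic K-theory.

\paragraph{Corollary 3.} Let $B$ be $K^{(j)}(\F)$ or $K^{(j)}(\Z)$, with $j\geq0$. For every compact Lie group $G$,
\[
\hgt\Big(\int_GB\Big)^{hG}=\hgt B+\operatorname{rank}G .
\]

These results are deduced from the case of a torus by means of the following comparison theorem. Let $S(r\lambda)$ be the unit sphere of $\CC^r$, with the scalar action of the circle.

\paragraph{Theorem 4.} (Theorem \ref{thm:comparison}) Let $K$ be a nonempty finite complex with an action of a compact Lie group $H$. For every $r\geq1$,
\[
\hgt\Big(MU\otimes\int_{K\times S(r\lambda)}H\F\Big)^{h(H\times S^1)}
=\hgt\Big(MU\otimes\int_KH\Z\Big)^{hH}.
\]

The right hand side does not depend on $r$. We can therefore replace the spheres in a product of spheres by circles, one factor at a time, without changing the height. Every compact free $T$-manifold maps equivariantly to such a product.

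To prove Theorem 4, we filter factorization homology so that the graded pieces are built from symmetric powers of finite complexes. Their $C_p$-Tate constructions depend only on fixed points. We map these fixed points to the Tate construction of a divided power algebra $\Z\langle x\rangle$, and then set $x=p$. At the prime $2$ this evaluation does not converge. We get around this by cutting the filtration inside a long interval of integers with large digit sum.

The case $r=1$ is close to the comparison of topological periodic homology in characteristic $p$ with the periodic cyclic homology of a lift, due to Petrov--Vologodsky \cite{PV}; see also Devalapurkar--Raksit \cite{DR}. Computing a Tate construction by passing to graded polynomial rings follows Hahn--Wilson \cite{HW}. We make no claim about arbitrary connective coefficients, and we do not determine the height in Theorem 2 when the two bounds differ.

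\paragraph{Structure of the paper.}
Section \ref{sec:height} collects facts about heights and Tate constructions, and proves the upper bound by the rank. In Section \ref{sec:sym}, we study symmetric powers of representation spheres and construct the map to divided powers. Section \ref{sec:comparison} proves the comparison theorem, and Section \ref{sec:computations} deduces the other results. Appendix \ref{app:torus} treats the torus, in the form with $MU$-coefficients that we need.

\paragraph{Foundations.}
We work with $\infty$-categories, and all group actions on spectra are Borel actions. A \emph{ring} is an $\EE_\infty$-ring spectrum, and a \emph{$G$-ring} is a ring with $G$-action. A \emph{unital map} is a map of spectra under the sphere spectrum; it need not be multiplicative. Our reference for Tate constructions and their lax symmetric monoidal structure is Nikolaus--Scholze \cite{NS}. We use the following facts from \cite[sec.~IV.4]{NS}. We have
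\[
\pi_*\THH(\F)=\F[\mu],\qquad \pi_*\THH(\F)^{hS^1}=\Z_p[\mu,t]/(\mu t-p),\qquad \tau_{\geq0}\TC(\F)=\Z_p,
\]
with $|\mu|=2$ and $|t|=-2$. The last identity gives an $S^1$-equivariant ring map $\Z\to\THH(\F)$, with trivial action on the source. There is also an equivalence of $S^1$-rings $\THH(\F)\simeq\tau_{\geq0}\Z^{tC_p}$, where $S^1\cong S^1/C_p$ acts residually on the right.

\paragraph{Notation.}
From now on $\Sph$, $MU$ and $\Z$ are localized at $p$, and we identify ordinary rings with their Eilenberg--MacLane spectra. The smash product is $\otimes$, and $MU$ always has the trivial action. For a space $X$ and a ring $B$, the ring $\int_XB$ is the colimit of the constant $X$-shaped diagram at $B$. Thus $\int_{X\times Y}B\simeq\int_X\int_YB$. For a $W$-algebra $B$, the same colimit in $W$-algebras is $\int_X(B/W)$. We write $\lambda^i$ for the complex character of $S^1$ of degree $i$, and $\lambda=\lambda^1$.

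\section{Heights of homotopy fixed points}\label{sec:height}

In this section we record how height behaves under unital maps and under homotopy fixed points. The arguments are standard.

\subsection{Preliminaries on height}

\begin{mydef}
The \emph{height} $\hgt R$ of a ring $R$ is the supremum of the integers $m\geq0$ with $K(m)\otimes R^\wedge_p\neq0$, where $K(0)=\mathbb Q$. If there are no such integers, we put $\hgt R=-1$.
\end{mydef}

By a theorem of Hahn \cite{Hahn}, these integers form an initial segment. For instance, $\hgt\F=-1$ and $\hgt\Z=0$.

\begin{lem}\label{lem:unital}
If there is a unital map of rings $R\to R'$, then $\hgt R\geq\hgt R'$. More generally, let $\{R_N\}$ be a tower of rings, and suppose that there are unital maps $R\to R_N$, not necessarily compatible. Then $\hgt R\geq\hgt\lim_NR_N$.
\end{lem}

\begin{proof}
We may assume that all the rings are $p$-complete. The maps assemble to a unital map $R\to\prod_NR_N$. If $R$ is $K(m)$-acyclic, then the unit of $K(m)\otimes\prod_NR_N$ is null, so the product is $K(m)$-acyclic. The limit is the fiber of a self-map of the product, so it is $K(m)$-acyclic as well.
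\end{proof}

We use the following consequence of \cite[Theorem A]{CMNN}; see also \cite{LMMT}.
\begin{equation}\label{eq:cmnn}
\text{If a $p$-local ring $R$ is $K(m)$-acyclic, with $m\geq 0$, then $K(R)$ is $K(m+1)$-acyclic.}
\end{equation}

\begin{prop}\label{prop:upper}
Let $G$ be a compact Lie group with maximal torus $T$ of rank $k$, and let $R$ be a $G$-ring. Then $\hgt R^{hG}=\hgt R^{hT}\leq\hgt R+k$.
\end{prop}

\begin{proof}
Assume that $R$ is $p$-complete. For $G=S^1$, the identity of $R$ extends to an equivariant ring map $\THH(R)\to R$. Composing with the trace gives a unital map $K(R)\to R^{hS^1}$, so $\hgt R^{hS^1}\leq\hgt R+1$ by \eqref{eq:cmnn}. Iterating gives the bound for $T$.

Next let $Q$ be a $p$-complete $C_p$-ring. The Tate diagonal gives a ring map $Q\to(\int_{C_p}Q)^{tC_p}\to Q^{tC_p}$. If $Q$ is $K(m)$-acyclic, then so are $Q^{tC_p}$ and $Q_{hC_p}$, and hence so is $Q^{hC_p}$. By induction, homotopy fixed points for a finite $p$-group do not raise height.

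Finally, let $N_p\subset N_G(T)$ be the preimage of a Sylow $p$-subgroup of $N_G(T)/T$. The Euler characteristic of $G/N_p$ is prime to $p$, so the Becker--Gottlieb transfer makes $R^{hG}$ a retract of $R^{hN_p}=(R^{hT})^{h(N_p/T)}$. Thus $\hgt R^{hG}\leq\hgt R^{hT}$. The ring map $R^{hG}\to R^{hT}$ gives the reverse inequality.
\end{proof}

\subsection{Tate constructions of trivial actions}

If $S^1$ acts on $Y$ through $S^1/C_p$, there is a canonical $S^1/C_p$-equivariant map $Y\to Y^{hC_p}\to Y^{tC_p}$.

\begin{lem}\label{lem:trivial}
Let $Y$ be a spectrum with trivial $S^1$-action.
\begin{enumerate}
\item[(1)] The residual action on $Y^{tC_p}$ becomes trivial after restriction along $S^1\to S^1/C_p$. The trivialization is natural in $Y$, and is compatible with the lax monoidal structure and with the canonical map $Y\to Y^{tC_p}$.
\item[(2)] If $Y$ is a bounded below $MU$-module on which $p$ is nilpotent, then the canonical map $Y\to(Y^{tC_p})^{h(S^1/C_p)}$ has a retraction, natural in the $MU$-module $Y$.
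\end{enumerate}
\end{lem}

\begin{proof}
(1) The Tate construction is taken along the fibers of $BS^1\to B(S^1/C_p)$. Both it and the canonical map commute with base change. The base change of this fibration along itself is the projection $BS^1\times BC_p\to BS^1$, and the constant local system $Y$ pulls back to a constant local system.

(2) By \cite[Lemma II.4.2]{NS}, the target is the $p$-completion of $Y^{tS^1}$, which is already $p$-complete. We have
\[
Y^{tS^1}\simeq\operatorname{colim}_j(S^{j\lambda}\otimes Y)^{hS^1}\simeq\operatorname{colim}_j\operatorname{map}_{MU}\big(MU\otimes(BS^1)^{-j\lambda},Y\big).
\]
The Thom spectra $(BS^1)^{-j\lambda}$ have even cells, and the maps between them collapse bottom cells. So these maps are surjective on $MU$-homology. The class of a point in $MU_0(BS^1)$ therefore lifts to $\pi_0\lim_j(MU\otimes(BS^1)^{-j\lambda})$. Evaluation on a fixed lift is the retraction.
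\end{proof}

\section{Symmetric powers of representation spheres}\label{sec:sym}

In this section we construct the map on which the comparison theorem rests (Proposition \ref{prop:theta}). A graded spectrum $Y$ has components $Y(i)$ of \emph{weight} $i\geq0$, and Tate constructions are formed weight by weight. Let $\Sph[x]=\Sigma^\infty_+\mathbb N$, with $x$ of weight one. We regard $\Sph$ as an $\Sph[x]$-algebra by $x\mapsto0$.

\subsection{Strict symmetric powers and their fixed points}

For a pointed CW complex $Y$, let $\Sym(Y)=\bigvee_{i\geq0}Y^{\wedge i}/\Sigma_i$, formed with strict orbits. This is a graded commutative monoid in pointed spaces, so $\SP(Y)=\Sigma^\infty\Sym(Y)$ is a graded ring. For example, $\SP(S^0)=\Sph[x]$.

The functor $\Sym$ preserves homotopy equivalences, commutes with geometric realizations and filtered unions, and takes wedges to smash products. Hence $\SP$ is a colimit-preserving functor from pointed spaces to graded rings. Writing $\widetilde X$ for the cofiber of $X_+\to S^0$, we get natural equivalences
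\begin{equation}\label{eq:SP}
\tint_K\SP(Y)\simeq\SP(K_+\wedge Y),\qquad
\SP(\widetilde X)\simeq\Sph\otimes_{\int_X\Sph[x]}\Sph[x]\simeq\tint_X(\Sph/\Sph[x]).
\end{equation}

\begin{construction}
For $r\geq0$, put
\[
A_r=\SP(S^{r\lambda})\simeq\tint_{S(r\lambda)}(\Sph/\Sph[x]),\qquad A'_r=\Sigma^\infty\big(\Sym(S^{r\lambda})^{C_p}\big).
\]
The inclusion of fixed points is an $S^1$-equivariant map of graded $\Sph[x]$-algebras $A'_r\to A_r$. The circle acts on $A'_r$ through $S^1/C_p$. Note that $A_0=A_0'=\Sph[x]$.
\end{construction}

\begin{lem}\label{lem:fixed}
\begin{enumerate}
\item[(1)] Let $L=S(r\lambda)/C_p$. There is an $S^1/C_p$-equivariant equivalence of graded $\Sph[x]$-algebras
\[
A'_r\simeq\Sph[x]\otimes_{\Sph[x^p]}\tint_L(\Sph/\Sph[x^p]).
\]
\item[(2)] Let $K$ be a finite complex and $\Lambda$ a spectrum, both with trivial $C_p$-action. Then
\[
\Lambda^{tC_p}\otimes\tint_KA'_r\longrightarrow\big(\Lambda\otimes\tint_KA_r\big)^{tC_p}
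\]
is an equivalence in each weight.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The points of $\Sym(S^{r\lambda})$ other than the base point are the finite multisets in $\CC^r$, and $x$ is the origin. Summing over $C_p$ gives a map of monoids
\[
\Sym(S^{r\lambda}/C_p)\to\Sym(S^{r\lambda})^{C_p}.
\]
It multiplies weights by $p$ and sends the origin to $x^p$. An invariant multiset is uniquely the sum of $b$ copies of the origin, with $0\leq b<p$, and the image of a multiset in $\CC^r/C_p$. In each weight this is a continuous bijection of compact Hausdorff spaces. So $A'_r$ is free over $\SP(S^{r\lambda}/C_p)$ on $1,x,\dots,x^{p-1}$. Now apply \eqref{eq:SP} to $S^{r\lambda}/C_p=\widetilde L$.

(2) Model $K$ by a finite simplicial set $K_\bullet$. Then $\int_KA_r$ is the suspension spectrum of
\[
|\Sym(S^{r\lambda})^{\wedge K_\bullet}|=\Sym(K_+\wedge S^{r\lambda}).
\]
Fixed points commute with smash products and realization, so $\int_KA'_r$ is the suspension spectrum of the fixed subspace. In each weight we have a finite $C_p$-CW complex, obtained from its fixed subcomplex by attaching finitely many free cells. These cells do not contribute to the Tate construction, and the Tate construction commutes with smashing with the finite fixed subcomplex.
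\end{proof}

\subsection{The map to divided powers}

Let $P=\Z\langle x\rangle=\bigoplus_i\Z\cdot x^i/i!$ be the graded divided power algebra, with trivial $S^1$-action.

\begin{lem}\label{lem:PD}
There is an $S^1$-equivariant map of graded $\Z[x]$-algebras $P\to\Z\otimes A_1$ that induces an equivalence on $C_p$-Tate constructions.
\end{lem}

\begin{proof}
Write $\Gamma=\Z\otimes A_1=\int_{S^1}(\Z/\Z[x])$. The elementary symmetric functions identify $\CC^i/\Sigma_i$ with the representation $\lambda\oplus\lambda^2\oplus\dots\oplus\lambda^i$. By the Thom isomorphism, $\Gamma(i)\simeq\Sigma^{2i}\Z$ with trivial action, and $\pi_0\Gamma(i)^{hS^1}=\Z\cdot t^i$. The element $x^i$ is the Euler class of this representation, namely $i!\,t^i$. Therefore $\pi_0\Gamma^{hS^1}\cong P$ as graded $\Z[x]$-algebras.

The colimit defining $\Gamma$ can be formed in graded animated (that is, simplicial commutative) $\Z[x]$-algebras. Taking the limit over $BS^1$ in that category makes $\tau_{\geq0}\Gamma^{hS^1}$ a graded animated $\Z[x]$-algebra. On the other hand, putting $x_n=x^{p^n}/(p^n)!$, we have
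\[
P=\Z[x_0,x_1,\dots]/(x_n^p-c_nx_{n+1}:n\geq0)
\]
for suitable integers $c_n$, and the relations form a regular sequence. So $P$ is obtained from $\Z[x]$, as an animated ring, by freely adjoining generators and nullhomotopies of relations. We may choose images for these in $\tau_{\geq0}\Gamma^{hS^1}$, because the relations hold in $\pi_0$. This gives a map $P\to\Gamma^{hS^1}$ that is an isomorphism on $\pi_0$.

In weight $i$, the adjoint equivariant map is $t^i\colon\Z\to\Sigma^{2i}\Z$. The class $t$ is a unit in $\pi_*\Z^{tC_p}$.
\end{proof}

\begin{prop}\label{prop:theta}
For every $r\geq1$, there is an $S^1/C_p$-equivariant map of graded $\Sph[x]$-algebras
\[
\theta\colon A'_r\longrightarrow P^{tC_p}.
\]
\end{prop}

\begin{proof}
Let $\mathcal N$ be the space of graded $\Sph[x^p]$-algebra maps $\Sph\to P^{tC_p}$. It has an action of $S^1/C_p$. By Lemma \ref{lem:fixed}(1), giving $\theta$ amounts to giving an $S^1/C_p$-map $S(r\lambda)/C_p\to\mathcal N$. Since $C_p$ acts freely on $S(r\lambda)$, this is the same as an $S^1$-map $S(r\lambda)\to\mathcal N$. By Lemma \ref{lem:trivial}(1), the action of $S^1$ on $\mathcal N$ is trivial. So we can take a constant map, provided that $\mathcal N$ is nonempty.

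To find a point of $\mathcal N$, we use the case $r=1$. A point of $S(\lambda)/C_p$ gives an $\Sph[x^p]$-algebra map $\Sph\to A'_1$, by Lemma \ref{lem:fixed}(1). Compose it with the $\Sph[x]$-algebra map
\[
A'_1\to(A'_1)^{tC_p}\to(\Z\otimes A_1)^{tC_p}\simeq P^{tC_p}
\]
provided by Lemma \ref{lem:PD}.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}
\setcounter{equation}{0}

Throughout this section, $H$ is a compact Lie group, $K$ is a nonempty finite complex with an $H$-action, and $r\geq1$.

\begin{thm}\label{thm:comparison}
The rings
\[
\Big(MU\otimes\int_{K\times S(r\lambda)}\F\Big)^{h(H\times S^1)}\qquad\text{and}\qquad\Big(MU\otimes\int_K\Z\Big)^{hH}
\]
have the same height.
\end{thm}

The proof passes through two families of spectra with $H$-action, on which $S^1$ acts trivially. For a graded module $Y$, let $Y^{\geq j}$ be the submodule of weights at least $j$, and let $Y^{<j}$ be the quotient. In this section we regard $\Z$ as an ungraded $\Z[x]$-algebra by $x\mapsto p$. For $j,N\geq1$, put
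\[
Q_j=\big(\tint_KP\big)^{<j}\otimes_{\int_K\Z[x]}\tint_K\Z,\qquad\Lambda_N=\tau_{\leq N}\tint_K(\Z/p^N).
\]
In the definition of $Q_j$, gradings are forgotten by summing over weights.

\subsection{The Tate construction of filtered factorization homology}

A filtered spectrum is a sequence $Y^0\leftarrow Y^1\leftarrow\cdots$. We regard a graded spectrum $Y$ as filtered by the $Y^{\geq j}$. This functor, the associated graded $\gr$, and the functor $Y\mapsto Y^0$ are symmetric monoidal and preserve colimits. Hence they commute with $\int_K$. We apply Tate constructions level by level, so that they commute with $\gr$.

\begin{prop}\label{prop:tate}
For every $j\geq1$, there is a unital $H\times S^1/C_p$-equivariant map
\[
\big(MU\otimes\tint_{K\times S(r\lambda)}\F\big)^{tC_p}\longrightarrow(MU\otimes Q_j)^{tC_p}.
\]
\end{prop}

\begin{proof}
Consider the filtered rings
\[
F=\Z[x]^{\geq\bullet}\otimes_{\Z[x]}\Z,\qquad F'=P^{\geq\bullet}\otimes_{\Z[x]}\Z,
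\]
where the tensor products are taken level by level. There are maps of filtered $\Sph[x]$-algebras $F\to F'\leftarrow P$. The ring $F$ is $\Z$ with its $p$-adic filtration, so $\gr F=\F\otimes\Sph[x]$. Define filtered rings
\begin{gather*}
\mathcal S=\tint_K\Sph[x],\qquad\mathcal F=MU\otimes\tint_KF,\qquad\mathcal P=MU\otimes\tint_KF',\\
\mathcal R=\mathcal F\otimes_{\mathcal S}\tint_KA_r,\qquad\mathcal U=\mathcal F^{tC_p}\otimes_{\mathcal S}\tint_KA'_r .
\end{gather*}
The first four have actions of $H\times S^1$, and $\mathcal U$ has an action of $H\times S^1/C_p$. Since $\int_K$ preserves pushouts of rings, we have $\mathcal P^0/\mathcal P^j\simeq MU\otimes Q_j$. Since $\Z\otimes_{\Sph[x]}\Sph=\F$, we also have
\[
\mathcal R^0\simeq MU\otimes\tint_K\big(\Z\otimes_{\Sph[x]}A_r\big)\simeq MU\otimes\tint_K\tint_{S(r\lambda)}(\F/\Z).
\]
In particular, $\mathcal R^0$ receives an equivariant ring map from $MU\otimes\int_{K\times S(r\lambda)}\F$.

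We construct equivariant maps of filtered rings
\[
\mathcal R^{tC_p}\xleftarrow{\ \alpha\ }\mathcal U\xrightarrow{\ \beta\ }\mathcal P^{tC_p}.
\]
The map $\alpha$ is given by $\mathcal F^{tC_p}\to\mathcal R^{tC_p}$ on the first factor of $\mathcal U$, and by
\[
\tint_KA'_r\to\big(\tint_KA'_r\big)^{tC_p}\to\mathcal R^{tC_p}
\]
on the second. The map $\beta$ is given by $\mathcal F^{tC_p}\to\mathcal P^{tC_p}$ on the first factor. On the second it is
\[
\tint_KA'_r\xrightarrow{\ \theta\ }\tint_K(P^{tC_p})\to\big(\tint_KP\big)^{tC_p}\to\mathcal P^{tC_p},
\]
where the middle arrow is the colimit comparison map. In both cases the two maps restrict on $\mathcal S$ to the map induced by $\mathcal S\to\mathcal S^{tC_p}$. For $\beta$, this is because $\theta$ is a map of $\Sph[x]$-algebras.

We claim that $\gr\alpha$ is an equivalence. Put $\Lambda=MU\otimes\int_K\F$, so that $\gr\mathcal F=\Lambda\otimes\mathcal S$. By the case $r=0$ of Lemma \ref{lem:fixed}(2), we have $\gr(\mathcal F^{tC_p})\simeq\Lambda^{tC_p}\otimes\mathcal S$. Thus $\gr\alpha$ is the map
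\[
\Lambda^{tC_p}\otimes\tint_KA'_r\to\big(\Lambda\otimes\tint_KA_r\big)^{tC_p},
\]
which is an equivalence by the same lemma. The required map is now obtained from
\[
(\mathcal R^0)^{tC_p}\to(\mathcal R^0/\mathcal R^j)^{tC_p}\xleftarrow[\simeq]{\ \alpha\ }\mathcal U^0/\mathcal U^j\xrightarrow{\ \beta\ }(\mathcal P^0/\mathcal P^j)^{tC_p}.\qedhere
\]
\end{proof}

\subsection{Evaluating divided powers at $p$}

We would like to apply the ring map $P\to\Z$ given by $x^i/i!\mapsto p^i/i!$. For odd $p$ these numbers tend to zero. For $p=2$ they do not, since they have valuation one whenever $i$ is a power of $2$. The next argument works at all primes, because it only asks for a unital map.

\begin{prop}\label{prop:gap}
For every $N\geq1$, there exist $j\geq1$ and a unital $H$-equivariant map $Q_j\to\Lambda_N$.
\end{prop}

\begin{proof}
Let $s(i)$ be the sum of the digits of $i$ in base $p$. Then $s(i+i')\leq s(i)+s(i')$. By Legendre's formula, the $p$-adic valuation of $p^i/i!$ is
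\[
i-\frac{i-s(i)}{p-1}\ \geq\ s(i).
\]
Let $\overline P$ be the image of the graded ring map $P\to(\Z/p^N)[w]$ that sends $x^i/i!$ to $(p^i/i!)w^i$. Then $\overline P(i)=0$ whenever $s(i)\geq N$, and $\overline P$ is an algebra over $\Z[x]/x^N$. Define graded $H$-rings
\[
D=\tau_{\leq N}\tint_K(\Z[x]/x^N),\qquad E=\tau_{\leq N}\tint_K\overline P .
\]
Then $E$ is a $D$-algebra. Setting $w=1$ gives a map of ungraded $H$-rings $E\to\Lambda_N$. It is a map of $\int_K\Z[x]$-algebras, where $x$ acts on the target through $x\mapsto p$.

We first locate the weights of $D$ and $E$. For this we may ignore the action and model $K$ by a finite simplicial set $K_\bullet$. Let $m$ bound the cardinalities of $K_0,\dots,K_N$, and put $C=mN$. For $n\leq N$, the spectrum $(\Z[x]/x^N)^{\otimes K_n}$ vanishes in weights $i\geq C$. By subadditivity of $s$, the spectrum $\overline P^{\otimes K_n}$ vanishes in the weights $i$ with $s(i)\geq C$. A simplicial connective spectrum that vanishes in simplicial degrees at most $N$ has $(N+1)$-connective realization. Therefore
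\[
D(i)=0\quad\text{if }i\geq C,\qquad\qquad E(i)=0\quad\text{if }s(i)\geq C .
\]
Choose $b$ with $p^b\geq(N+2)C$, and put $j=(p^C-1)p^b$ and $j'=j+p^b$. Every $i$ with $j\leq i<j'$ has $s(i)\geq C$. So $E$ vanishes in these weights, and there is a cofiber sequence of graded equivariant $D$-modules
\[
E^{\geq j'}\to E\to E^{<j}.
\]

We claim that it splits. By the bar resolution, the space of graded nonequivariant module maps is
\[
\Map_D(E^{<j},\Sigma E^{\geq j'})\simeq\lim_{[n]\in\Delta}\Map(D^{\otimes n}\otimes E^{<j},\Sigma E^{\geq j'}).
\]
The spaces on the right are $(N+1)$-truncated, so the limit may be taken over $n\leq N+2$. For such $n$, the source has weights less than $j+nC\leq j'$, so the mapping space is contractible. Hence the limit is contractible, and so are its homotopy $H$-fixed points. The boundary map is therefore equivariantly null, which proves the claim.

Let $\sigma\colon E^{<j}\to E$ be an equivariant $D$-linear section. It is unital, because the projection is an equivalence in weight zero. The composite
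\[
\big(\tint_KP\big)^{<j}\to E^{<j}\xrightarrow{\ \sigma\ }E\to\Lambda_N
\]
is unital, equivariant and $\int_K\Z[x]$-linear. As $\Lambda_N$ is an $\int_K\Z$-module, it extends to $Q_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}

\begin{proof}
Write $R$ for the first ring in the statement and $R'$ for the second. The $S^1$-equivariant ring maps $\Z\to\int_{S^1}\F\to\int_{S(r\lambda)}\F$ induce a ring map $R'\to R$. So $\hgt R'\geq\hgt R$.

For the converse, fix $N$ and choose $j$ as in Proposition \ref{prop:gap}. We map $C_p$-homotopy fixed points to the Tate construction, and then apply Propositions \ref{prop:tate} and \ref{prop:gap} and Lemma \ref{lem:trivial}(2). This gives unital maps
\[
R\to\big((MU\otimes Q_j)^{tC_p}\big)^{h(H\times S^1/C_p)}\to\big((MU\otimes\Lambda_N)^{tC_p}\big)^{h(H\times S^1/C_p)}\to(MU\otimes\Lambda_N)^{hH}.
\]
By Lemma \ref{lem:unital}, it remains to show that $\lim_N(MU\otimes\Lambda_N)$ is the $p$-completion of $MU\otimes\int_K\Z$.

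The map $\Z\to\{\Z/p^N\}_N$ becomes an equivalence of pro-spectra after smashing with $\Sph/p$. So does each of its finite smash powers. In a bounded range of degrees, $\int_K$ is computed by a finite skeleton of the simplicial object of smash powers, and $\tau_{\leq N}$ has no effect for large $N$. It follows that $MU\otimes\int_K\Z\to\{MU\otimes\Lambda_N\}_N$ is a pro-isomorphism on each mod $p$ homotopy group. The terms of the tower are $p$-complete, so the limit is the $p$-completion.
\end{proof}

\section{Computations of chromatic height}\label{sec:computations}

In this section, $G$ is a compact Lie group with maximal torus $T$ of rank $k$, and $M$ is a nonempty compact smooth $G$-manifold. Every element of the identity component is conjugate into $T$. So condition (1) of Theorem 2 says that $a(M)=0$.

\subsection{Actions without isotropy of order $p$}

\begin{prop}\label{prop:free}
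If $a(M)=0$, then $\hgt(\int_M\F)^{hT}\geq k-1$.
\end{prop}

\begin{proof}
We may assume that $k\geq1$. Write $T=(S^1)^k$, and let it act coordinatewise on
\[
X=S(r_1\lambda)\times\dots\times S(r_k\lambda),\qquad r_i\geq1 .
\]
Apply Theorem \ref{thm:comparison} with $K$ the product of all factors except the $i$-th. It shows that the height of $(MU\otimes\int_X\F)^{hT}$ does not depend on $r_i$. So this height is the same as for $X=T$, and it is at least $k-1$ by Theorem \ref{thm:torus}. By Lemma \ref{lem:unital}, $\hgt(\int_X\F)^{hT}\geq k-1$.

The isotropy groups of $T$ on $M$ contain no element of order $p$, so they are finite of order prime to $p$. There are finitely many of them. Hence they lie in the $q$-torsion subgroup $T[q]$ for some $q$ prime to $p$. The torus $\overline T=T/T[q]$ acts freely on the finite $\overline T$-CW complex $M/T[q]$. This complex maps equivariantly to $E\overline T=S(\infty\lambda)^k$, and by compactness it maps to a product of spheres $X$ as above. We obtain a ring map
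\[
\big(\tint_M\F\big)^{hT}\to\big(\tint_X\F\big)^{hT}\simeq\big(\tint_X\F\big)^{h\overline T}.
\]
The equivalence holds because $T[q]$ acts trivially and has order prime to $p$. Now apply Lemma \ref{lem:unital}.
\end{proof}

\begin{thm}\label{thm:general}
Let $B$ be a ring of finite height $n\geq-1$ that admits a ring map $B\to(\int_{T'}\F)^{hT'}$, where $T'$ is a torus of rank $n+1$. If $a(M)=0$, then
\[
\hgt\Big(\int_MB\Big)^{hG}=n+k .
\]
\end{thm}

\begin{proof}
The ring $\int_MB$ is a $B$-algebra, so Proposition \ref{prop:upper} gives the upper bound. The hypothesis provides a $T'$-equivariant ring map $B\to\int_{T'}\F$, and hence a ring map
\[
\big(\tint_MB\big)^{hG}\to\big(\tint_{M\times T'}\F\big)^{h(T\times T')}.
\]
By Proposition \ref{prop:free} for the torus $T\times T'$, the target has height at least $n+k$.
\end{proof}

The hypothesis holds for $B=\F$ with $T'$ trivial, and for $B=\Z$ with $T'=S^1$.

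\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem 1]
For homotopy fixed points, take $M=G$ in Theorem \ref{thm:general}. Now let $R$ be $\int_G\F$ or $\int_G\Z$. The fiber of $R^{hG}\to R^{tG}$ is $(S^{\mathfrak g}\otimes R)_{hG}$, where $\mathfrak g$ is the adjoint representation. It is $K(m)$-acyclic for $m\geq1$. For $R=\int_G\F$, it is also bounded below with homotopy groups of finite exponent, so it is $p$-complete and rationally trivial. This gives the statement about Tate constructions.
\end{proof}

\begin{proof}[Proof of Theorem 2]
The lower bound follows from Proposition \ref{prop:free}, applied to a subtorus of rank $f(M)$.

For the upper bound, let $V\subset T$ be an elementary abelian $p$-subgroup of rank $a=a(M)$ that fixes a point. Choose a subtorus $T_V\cong(S^1)^a$ whose $p$-torsion subgroup is $V$. The orbit of the fixed point gives a $T_V$-map $(S^1/C_p)^a\to M$. By Lemma \ref{lem:trivial}(1) and the equivalence $\THH(\F)\simeq\tau_{\geq0}\Z^{tC_p}$, the action of $S^1$ on the ring $\int_{S^1/C_p}\F$ is trivial. So there is an equivariant ring map $\F\to\int_{S^1/C_p}\F$. Applying this once for each factor gives a $T_V$-equivariant ring map
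\[
\F\to\tint_{(S^1/C_p)^a}\F\to\tint_M\F .
\]
Thus $(\int_M\F)^{hT_V}$ has height $-1$. Proposition \ref{prop:upper}, applied to $T/T_V$ and to $G$, gives the bound $k-a-1$.

Condition (1) implies (2) and (3) by Theorem \ref{thm:general}, and (2) implies (1) by the upper bound. Finally, suppose that (1) fails. Choose a circle $S^1\subset T$ whose subgroup $C_p$ fixes a point, and put $R=\int_M\Z$. The fixed point makes $R^{tC_p}$ an algebra over $\Z^{tC_p}$, so $R^{tC_p}$ has height $-1$. By Proposition \ref{prop:upper}, the ring $(R^{tS^1})^\wedge_p\simeq(R^{tC_p})^{h(S^1/C_p)}$ has height at most $0$. The spectrum $R_{hS^1}$ is $K(m)$-acyclic for $m\geq1$, so $\hgt R^{hS^1}\leq0$. Therefore $\hgt R^{hG}\leq k-1$, and (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary 3]
Suppose that $B$ is one of the listed rings and satisfies the hypothesis of Theorem \ref{thm:general}. The multiplicative trace \cite{BGT} gives ring maps
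\[
K(B)\to\THH(B)^{hS^1}\to\big(\tint_{T'\times S^1}\F\big)^{h(T'\times S^1)}.
\]
Hence $\hgt K(B)\geq n+1$ by Proposition \ref{prop:free}, and equality holds by \eqref{eq:cmnn}. So $K(B)$ satisfies the hypothesis as well. The corollary follows by induction, starting from $\F$ and $\Z$.
\end{proof}

\appendix
\section{The case of a torus}\label{app:torus}
\setcounter{equation}{0}

The height for tori is due to Zha \cite{Zha1,Zha2}. We need the lower bound with $MU$-coefficients, so we include a proof. The use of Wilson spaces to produce even rings follows Hahn--Raksit--Wilson \cite{HRW}. The leading term in Lemma \ref{lem:pseries} is the Rognes class of \cite{Veen}.

\begin{thm}\label{thm:torus}
If $T$ is a torus of rank $k\geq1$, then $\hgt(MU\otimes\int_T\F)^{hT}\geq k-1$.
\end{thm}

\subsection{Even covers}

A spectrum is \emph{even} if its odd homotopy groups vanish, and we write $R_*=\pi_*R$. Call a $T$-equivariant $MU$-algebra $R$ \emph{admissible} if it is connective and even, $\pi_0R=\F$, and the algebraic cotangent complex $L_{R_*/\Z}$ has Tor-amplitude in $[0,1]$. We use Wilson's theorem \cite{Wilson} that $H_*(\Omega^\infty\Sigma^{2a}MU;\Z)$ is polynomial on classes of even degree for $a\geq1$.

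\begin{lem}\label{lem:even}
Let $R$ be admissible. There is a sum $Y$ of spectra $\Sigma^{2a}MU$ with $a\geq1$, and a map of $MU$-algebras
\[
W=MU\otimes\Sigma^\infty_+\Omega^\infty Y\to R^{hT},
\]
such that $W_*\to R_*$ is surjective. For any such map, $R'=\int_{S^1}(R/W)$ is admissible for $T\times S^1$, and $R'_*$ is free over $R_*$.
\end{lem}

\begin{proof}
The homotopy fixed point spectral sequence collapses. So $R^{hT}$ is even and $\pi_*R^{hT}\to R_*$ is surjective. Since $MU$ has even cells, each map $S^{2a}\to\mathrm{gl}_1R^{hT}$ with $a\geq1$ extends over $\Sigma^{2a}MU$. Summing these extensions gives $Y\to\mathrm{gl}_1R^{hT}$, whose adjoint defines the required map.

By Wilson's theorem, $W_*$ is a polynomial ring over $\Z$. Hence $L_{R_*/W_*}\simeq I[1]$ for a flat $R_*$-module $I$. It is free, as it is bounded below and $R_*$ is a connected graded algebra over a field. The derived Hochschild homology of $R_*$ over $W_*$ is then the divided power algebra $\Gamma_{R_*}(I[2])$, by the Hochschild--Kostant--Rosenberg filtration.

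The Whitehead filtrations of $W$ and $R$ give a multiplicative spectral sequence from this Hochschild homology to $R'_*$, which collapses by evenness. So $R'_*$ is even. Indexing by Hochschild degree, it has an exhaustive increasing filtration that starts with $R_*$. The associated graded is $\Gamma_{R_*}(I[2])$, a tensor product of algebras $R_*[y]/y^p$. Thus $R'_*$ is free over $R_*$. Lifting the generators $y$ presents $R'_*$ as the quotient of a polynomial $R_*$-algebra by relations with leading terms $y^p$. These relations are Koszul-regular because their leading terms are. Hence $R'$ is admissible.
\end{proof}

Start with $R^{(0)}=\F$, and apply Lemma \ref{lem:even} repeatedly to define $R^{(k)}=\int_{S^1}(R^{(k-1)}/W)$, with a new $W$ at each step. For $T=(S^1)^k$, we get an equivariant ring map $MU\otimes\int_T\F\to R^{(k)}$. Let $\mu_j\in\pi_2R^{(k)}$ be the image of $\mu\in\pi_2\THH(\F)$ along the $j$-th coordinate circle.

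\begin{lem}\label{lem:independent}
The classes $\mu_1,\dots,\mu_k$ are algebraically independent over $\F$.
\end{lem}

\begin{proof}
Let $W$ be the ring used in the last step, and put $R''=\int_{S^1}(\F/W)$. This is even by Lemma \ref{lem:even}. The formula for the factorization homology of a Thom spectrum (\cite{Sch}; compare \cite[sec.~7.1]{HKZ}) gives
\[
R''/\mu\simeq\F\otimes_{\THH(W)}W\simeq\F\otimes_W\tint_{S^2}W\simeq\F\otimes\Sigma^\infty_+(BSU\times\Omega^\infty\Sigma^2Y).
\]
This is even by Wilson's theorem. So $\mu$ acts injectively on $R''_*$.

The ring map $R^{(k)}\to R''$ kills the elements of positive degree in $R^{(k-1)}_*$ and sends $\mu_k$ to $\mu$. Thus the powers of $\mu_k$ are nonzero, and so linearly independent, in $R^{(k)}_*\otimes_{R^{(k-1)}_*}\F$. They therefore belong to a basis of the free $R^{(k-1)}_*$-module $R^{(k)}_*$. The lemma follows by induction on $k$.
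\end{proof}

\subsection{The $p$-series}

Put $R=R^{(k)}$. The kernel $J$ of $\pi_*R^{hT}\to R_*$ is generated by the regular sequence of Euler classes $t_1,\dots,t_k$. Let $v_i\in\pi_*MU$ be the coefficient of $z^{p^i}$ in the $p$-series $[p](z)$, so that $v_0=p$.

\begin{lem}\label{lem:pseries}
There are units $c_i\in\F^\times$ with $v_i\equiv c_i\sum_jt_j\mu_j^{p^i}\pmod{J^2}$ for all $i\geq0$.
\end{lem}

\begin{proof}
The complex orientation of $R$ comes from $\F$, so the coefficients of $[p](z)$ lie in $J$. Their classes in $J/J^2=H^2(BT;R_*)$ do not depend on the lift of this orientation to $R^{hT}$. Indeed, two lifts differ by a power series congruent to the identity modulo $J$. Restricting to the coordinate circles, we may therefore replace $R$ by $\THH(\F)$, and use any lift of the orientation $z$ that comes from $\F\to\THH(\F)$.

The map $\Z\to\TC(\F)\to\THH(\F)^{hS^1}$ gives an orientation $y$ with additive formal group law. Over $\THH(\F)$ we can write $z=\sum_db_d\mu^dy^{d+1}$, with $b_d\in\F$ and $b_0=1$. Consider the ring map
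\[
\psi\colon\THH(\F)\xrightarrow{\ \varphi\ }\THH(\F)^{tC_p}\to\F^{tC_p},
\]
where $\varphi$ is the cyclotomic Frobenius. Its restriction to $\Z$ is the canonical map, since $\Z$ maps through $\TC(\F)$. So $\psi(y)$ is the standard orientation $\xi$. Its restriction to $\F$ is the Tate-valued Frobenius, which is the total Steenrod operation \cite[secs.~IV.1--IV.2]{NS}. So $\psi(z)=\xi\pm t^{1-p}\xi^p$. Comparing coefficients shows that $\psi(\mu)$ is a unit, and that $z=y+b\mu^{p-1}y^p$ with $b\neq0$.

Use the same formula to lift $z$ to $\THH(\F)^{hS^1}$. Since $p=t\mu$, we have
\[
[p](z)=py+b\mu^{p-1}p^py^p\equiv t\mu y\equiv t\sum_{i\geq0}(-b)^i\mu^{p^i}z^{p^i}\pmod{t^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
For $0\leq i<k$, write $v_i=\sum_jm_{ij}t_j$ in $\pi_*R^{hT}$, and let $\Delta=\det(m_{ij})$. By Lemma \ref{lem:pseries}, the image of $\Delta$ in $R_*$ is a unit multiple of the Moore determinant $\det(\mu_j^{p^i})$. It is not nilpotent, by Lemma \ref{lem:independent}.

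Let $D=R^{hT}[\Delta^{-1}]$. Over $D_*$, the Koszul complexes of $(v_0,\dots,v_{k-1})$ and $(t_1,\dots,t_k)$ are isomorphic. Put $D'=D/(v_0,\dots,v_{k-2})$ and $v=v_{k-1}$. Then $\pi_*(D'/v)=R_*[\Delta^{-1}]$ is even and nonzero. It follows that the $v$-completion of $D'$ is even, and that $v$ acts injectively on its homotopy. The image of $1$ in this completion is nonzero, so no power of $v$ kills $1\in\pi_0D'$. Thus
\[
D\otimes_{MU}v_{k-1}^{-1}MU/(v_0,\dots,v_{k-2})\neq0 .
\]
The second factor has the Bousfield class of $K(k-1)$ \cite[Theorem 2.1]{Ravenel}. So $D$ is not $K(k-1)$-acyclic, and neither is the $p$-complete ring $R^{hT}$. The ring map $(MU\otimes\int_T\F)^{hT}\to R^{hT}$ completes the proof.
\end{proof}

\end{document}
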